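\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Larson's conjecture via pentagonal numbers]{Modular forms for the divided beta family: Larson's conjecture via pentagonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson conjectured, and Ono proved, that for a prime $p\ge5$ and $i=rp^n$ with $p\nmid r$, Behrens' modular form $f_{i/j}$ can be chosen to be $\Delta^{i(p^2-1)/12}$ if and only if $j\le p^n$. Ono's proof rests on the arithmetic of supersingular elliptic curves. We give a short proof by $q$-series. Differentiating Euler's pentagonal number theorem $(p-1)/2$ times expresses $\Delta^{(p^2-1)/24}$ modulo $p$ as a polynomial in $E_2$, and the required congruence at level $\ell$ then follows from the modularity of $\ell E_2(\ell\tau)-E_2(\tau)$. The sharpness of the bound $p^n$ comes down to one Fourier coefficient at level $2$.
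\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $p\ge5$ be prime. The $2$-line of the $p$-local Adams--Novikov spectral sequence for the sphere is generated by the divided beta family. Behrens \cite{Behrens} showed that each member $\beta_{i/j}$ of order $p$ gives rise to a level one modular form $f_{i/j}$ of weight $i(p^2-1)$, subject to four conditions (C1)--(C4) on its $q$-expansion modulo $p$. These conditions, and the \emph{admissible} pairs $(i,j)$ for which $\beta_{i/j}$ is defined, are listed in Section~\ref{sec:behrens}.

Behrens' theorem does not name the forms $f_{i/j}$. The simplest candidates are the powers of
\[
\Delta=\eta^{24},\qquad \eta(\tau)=q^{1/24}\prod_{\nu\ge1}(1-q^\nu),\qquad q=e^{2\pi\sqrt{-1}\,\tau}.
\]
Larson \cite{Larson} computed forms $f_{i/j}$ for all admissible pairs when $p=5$. This, together with calculations at $p=7,11,13$ and $677$, led him to the following prediction.

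\medskip
\noindent\textbf{Conjecture (Larson).}
\emph{If $(i,j)$ is admissible and $p^n$ is the exact power of $p$ dividing $i$, then $f_{i/j}$ can be chosen to be a power of $\Delta$ if and only if $j\le p^n$.}
\medskip

Ono \cite[Thm.~1.1]{Ono} settled the conjecture. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[Ono]\label{thm:main}
Suppose that $p\ge5$ is prime and that $(i,j)$ is admissible, where $i=rp^n$ and $p\nmid r$. Put $t=i(p^2-1)/12$.
\begin{enumerate}
\item[(i)] For $j\le p^n$, conditions \textup{(C1)--(C4)} hold for $\Delta^t$, so one may take $f_{i/j}=\Delta^t$.
\item[(ii)] For $j>p^n$, condition \textup{(C4)} fails for $\Delta^t$, so $\Delta^t$ is not a representative of $f_{i/j}$. There are admissible $j>p^n$ if and only if $r>1$ and $n\ge2$.
\end{enumerate}
\end{theorem}

We keep the notation of the theorem, and we set
\[
h:=\frac{p-1}{2},\qquad s:=\frac{p^2-1}{24},\qquad t':=2rs.
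\]
These are integers, with $t=p^nt'$ and $p\nmid t'$. We write $V_\ell$ for the substitution $f(q)\mapsto f(q^\ell)$, and $E_k$ for the Eisenstein series of weight $k$ with constant term $1$. Part (i) is a consequence of the next congruence.

\begin{theorem}[Weight drop]\label{thm:drop}
For every prime $\ell\ne p$, the weight $12s$ form
\[
V_\ell(\Delta^s)-\leg{\ell}{p}\Delta^s
\]
is congruent modulo $p$ to a holomorphic modular form of weight $12s-(p-1)$ on $\Gamma_0(\ell)$ with $p$-integral coefficients.
\end{theorem}

\begin{remark}
In geometric language, this form is divisible by the Hasse invariant. Hence $(V_\ell(\Delta)/\Delta)^{s}$ takes the value $\leg{\ell}{p}$ at each supersingular point of $X_0(\ell)$. Squaring gives the containment theorem \cite[Thm.~1.2]{Ono}, which is the main step in Ono's argument.
\end{remark}

Ono proves the containment theorem by constructing models of supersingular curves over $\F_{p^2}$ with Frobenius $[-p]$, and then determining the Galois action on $\Delta^{1/3}$ and $\Delta^{1/4}$ at full levels $3$ and $4$. He passes from vanishing to divisibility by Igusa's theorem that the Hasse invariant has simple zeros, and he proves sharpness by factoring the Hasse invariant along $X(2)\to X_0(2)$. None of these steps is needed here.

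The closest earlier result to Theorem~\ref{thm:drop} in level one is Baker's congruence \cite{Baker}
\begin{equation}\label{eq:baker}
E_{p+1}^{\,p-1}\equiv-\leg{-1}{p}\Delta^{2s}\pmod{p,\,E_{p-1}},
\end{equation}
a relative of a congruence of Gross and Landweber \cite{Landweber}. Part (i) could be deduced from \eqref{eq:baker} and Robert's work \cite{Robert} on the behavior of $E_{p+1}$ under supersingular isogenies, but that would only move the difficulty into those papers. We use neither result, and \eqref{eq:baker} comes out as a by-product (Remark~\ref{rem:baker}).

\subsection*{Overview of the proofs}
Let $D=24q\frac{d}{dq}$. The pentagonal number theorem and Fermat's little theorem give
\[
\frac{D^h\eta}{\eta}\equiv1-\leg{12}{p}\Delta^s\pmod p.
\]
The left side is a polynomial of degree $h$ in $E_2$ with modular coefficients. Modulo $p$, each factor of $E_2$ raises the weight by an extra $p-1$, so only the term $E_2^h$ needs the full weight $12s$. Since $\ell V_\ell(E_2)-E_2$ is modular, the operator $\ell^hV_\ell-1$ removes that term. This is Theorem~\ref{thm:drop}, and part (i) follows by taking powers. Part (ii) uses only that the nonzero roots of $x^{t}(x^t-1)$ in characteristic $p$ have multiplicity $p^n$.

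Several of these ideas are borrowed. The quotients $D^k\eta/\eta$ are Ramanujan's (see \cite{BerndtYee}). So is the device of writing $\Delta^s$ modulo $p$ as a polynomial in $E_2,E_4,E_6$, which he used for the partition congruences modulo $5$, $7$ and $11$ \cite{Ramanujan21}. Differentiating a theta series $h$ times modulo $p$ is familiar in partition theory; see \cite[\S2]{Wang} for a recent instance. Our use of $\ell V_\ell(E_2)-E_2$ is a $q$-series counterpart of Robert's result. The level $2$ coordinates, and the plan of comparing multiplicities in them, come from \cite{Larson,Ono}. Our contribution is to see that these classical identities suffice for the whole theorem.

Section~\ref{sec:behrens} sets up the conditions and checks (C1)--(C3). Section~\ref{sec:two} treats level $2$, and Section~\ref{sec:drop} proves Theorem~\ref{thm:drop}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}, and two examples follow in Section~\ref{sec:examples}.

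\section{Behrens' conditions and $q$-series modulo $p$}\label{sec:behrens}

All four conditions can be read off from $q$-expansions. We state them in that form, which is the original one.

\subsection{Modular forms modulo $p$}
Let $M_k(N)$ be the module of holomorphic modular forms of weight $k$ on $\Gamma_0(N)$ whose expansion at $\infty$ lies in $\Z_{(p)}[[q]]$, and let $\Mb_k(N)$ be its image in $\F_p[[q]]$. (Forms with integer coefficients have the same image, because denominators are bounded.) For a $p$-integral series $f$, we write $f\in\Mb_k(N)$ to mean that its reduction lies there. Clearly $\Mb_k(N)\,\Mb_{k'}(N)\subseteq\Mb_{k+k'}(N)$.

The von Staudt--Clausen and Kummer congruences (see \cite[\S3]{SwD}) show that $E_{p-1}$ and $E_{p+1}$ are $p$-integral, with $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$. Consequently,
\begin{equation}\label{eq:basic}
1\in\Mb_{p-1}(N),\qquad \Mb_k(N)\subseteq\Mb_{k+p-1}(N),\qquad E_2\in\Mb_{p+1}(N).
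\end{equation}
For a prime $\ell$, the ring homomorphism $V_\ell$ sends $M_k(1)$ into $M_k(\ell)$. We also have the Eisenstein series of weight $2$ and level $\ell$ \cite[\S1.2]{DS},
\begin{equation}\label{eq:G}
G_\ell:=\ell\,V_\ell(E_2)-E_2=(\ell-1)+24q+\cdots\in M_2(\ell).
\end{equation}

\subsection{Behrens' conditions}
Define $b_m=p^m+p^{m-1}-1$ for $m\ge1$, together with $b_0=1$ and $b_m=0$ for $m<0$. As in \cite[Lem.~2.1]{Larson} and \cite[\S2.1]{Ono}, a pair of positive integers $(i,j)$, with $i=rp^n$ and $p\nmid r$, is \emph{admissible} if
\begin{equation}\label{eq:adm}
j\notin\{p,2p,\dots,b_{n-2}\,p\}\qquad\text{and}\qquad
j\le\begin{cases}p^n&\text{if }r=1,\\ b_n&\text{if }r>1.\end{cases}
\end{equation}
Let $L_\ell(f):=V_\ell(f)-f$. A representative of $f_{i/j}$ is a form $f\in M_{12t}(1)$ with integer coefficients and the following properties (\cite[Thm.~1.3]{Behrens}, \cite[\S1]{Larson}).
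\begin{enumerate}
\item[(C1)] $f\not\equiv0\pmod p$.
\item[(C2)] Either $12\ord_q f>12t-j(p-1)$ or $12\ord_q f=12t-j(p-1)-2$.
\item[(C3)] $f\notin\Mb_k(1)$ for all $k<12t$.
\item[(C4)] $L_\ell(f)\in\Mb_{12t-j(p-1)}(\ell)$ for all primes $\ell\ne p$.
\end{enumerate}

\begin{remark}
In \cite{Ono}, condition (C4) is phrased as the divisibility of $L_\ell(f)$ by the $j$th power of the Hasse invariant, in the ring of Katz forms on $\Gamma_0(\ell)$ over $\F_p$. This is the same condition. Indeed, for $p\ge5$, $\ell\ne p$ and $k\ge2$, the $q$-expansion map is an isomorphism from the Katz forms of weight $k$ onto $\Mb_k(\ell)$ (see \cite[\S\S1.6--1.8]{Katz}, \cite[\S12.3]{DI}), and the Hasse invariant has weight $p-1$ and expansion $1$. The weight $12t-j(p-1)=(p-1)(i(p+1)-j)$ is at least $2$, since admissible indices satisfy $j<2p^n$. This comparison serves only to match the two statements.
\end{remark}

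\begin{lemma}\label{lem:C123}
Conditions \textup{(C1)--(C3)} hold for $f=\Delta^t$ and every $j\ge1$.
\end{lemma}

\begin{proof}
Both $\Delta^t=q^t+\cdots$ and its reduction have order $t$, which gives (C1) and (C2). By Sturm's bound \cite{Sturm}, a nonzero element of $\Mb_k(1)$ has order at most $k/12$. This gives (C3).
\end{proof}

\section{Level 2: The bound $j\le p^n$}\label{sec:two}

Here we show that (C4) fails at $\ell=2$ as soon as $j>p^n$. The argument takes place in a polynomial ring in one variable.

Write $G=G_2=1+24q+\cdots$. The eta quotients
\[
X:=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}=q+\cdots,\qquad
Y:=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}=1-16q+\cdots
\]
belong to $M_4(2)$ \cite[\S1.4]{OnoCBMS}. (In Larson's notation, $G=4\delta$, $X=\mu/4$ and $Y=16\varepsilon$.) For $k\ge0$ and $\alpha\in\{0,1\}$, the complex space of forms of weight $4k+2\alpha$ on $\Gamma_0(2)$ has dimension $k+1$ \cite[Thm.~3.5.1]{DS}. The forms
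\[
G^\alpha X^aY^{k-a}=q^a+\cdots\in\Z[[q]]\qquad(0\le a\le k)
\]
are therefore a basis of this space, and their leading terms show that they are also a $\Z_{(p)}$-basis of $M_{4k+2\alpha}(2)$. With $x:=X/Y=q+\cdots$, we obtain
\begin{equation}\label{eq:leveltwo}
\Mb_{4k+2\alpha}(2)\subseteq G^\alpha Y^k\,\F_p[x].
\end{equation}
We also have
\begin{equation}\label{eq:ids}
\Delta=xY^3,\qquad V_2(\Delta)=x^2Y^3,\qquad G^2=(1+64x)Y.
\end{equation}
The first two identities follow from the definitions of $X$ and $Y$. The third expresses $G^2=1+48q+\cdots$ in the basis $Y,X$.

\begin{proposition}\label{prop:sharp}
If $j>p^n$, then $L_2(\Delta^t)\notin\Mb_{12t-j(p-1)}(2)$.
\end{proposition}

\begin{proof}
We work in $\F_p[[q]]$. Write $p-1=4d+2\alpha$ with $\alpha\in\{0,1\}$. Since $1\in\Mb_{p-1}(2)$, by \eqref{eq:leveltwo} there is a polynomial $H$ with
\begin{equation}\label{eq:H}
1=G^\alpha Y^dH(x).
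\end{equation}
Comparing the coefficients of $q^0$ and $q^1$ gives
\[
H(0)=1,\qquad H'(0)=16d-24\alpha=-4-32\alpha\in\{-4,-36\}.
\]
As $p\ge5$, we have $H'(0)\ne0$. Thus $H$ is not constant, and it has a root $\xi\ne0$ in $\overline{\F}_p$.

By \eqref{eq:basic}, it is enough to treat $j=p^n+1$. This number is even, so $12t-j(p-1)=4k$ for a positive integer $k$. If the proposition were false, then \eqref{eq:leveltwo} and \eqref{eq:ids} would give a polynomial $U$ with
\[
Y^{3t}x^t(x^t-1)=L_2(\Delta^t)=Y^kU(x).
\]
The $j$th power of \eqref{eq:H} reads $1=Y^{3t-k}(1+64x)^{\alpha j/2}H(x)^j$. Multiplying the right side by it and cancelling $Y^{3t}$, we get
\[
x^t\,(x^{t'}-1)^{p^n}=(1+64x)^{\alpha j/2}\,H(x)^{p^n+1}\,U(x).
\]
This is an identity of polynomials, because $x=q+\cdots$ is transcendental over $\F_p$. The multiplicity of $\xi$ is at least $p^n+1$ on the right. It is at most $p^n$ on the left, since $\xi\ne0$ and $p\nmid t'$. This is a contradiction.
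\end{proof}

\section{Pentagonal numbers and the weight drop}\label{sec:drop}

We now prove Theorem~\ref{thm:drop}. The method is to compute the series
\[
T_k:=\frac{D^k\eta}{\eta},\qquad D=24\,q\frac{d}{dq},
\]
for $k=h$ in two ways: from the product for $\eta$, and from its expansion as a theta series.

\subsection{Derivatives of the eta function}

\begin{lemma}\label{lem:ramanujan}
There are forms $g_a\in M_{p-1-2a}(1)$ such that $T_h=\sum_{a=0}^{h}g_aE_2^{\,a}$. In particular, $g_h$ is a constant.
\end{lemma}

\begin{proof}
Logarithmic differentiation of the product gives $D\eta=E_2\eta$. Hence
\begin{equation}\label{eq:rec}
T_0=1,\qquad T_{k+1}=E_2T_k+DT_k.
\end{equation}
Ramanujan's differential equations \cite{Ramanujan16} are
\[
DE_2=2(E_2^2-E_4),\qquad DE_4=8(E_2E_4-E_6),\qquad DE_6=12(E_2E_6-E_4^2).
\]
By induction, $T_k$ is an integer combination of monomials $E_2^aE_4^bE_6^c$ with $2a+4b+6c=2k$. Now take $k=h$ and collect the powers of $E_2$.
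\end{proof}

Let $\chi=\leg{12}{\cdot}$ be the Kronecker character, so that $\chi(p)=\pm1$.

\begin{lemma}\label{lem:euler}
We have $T_h\equiv1-\chi(p)\Delta^s\pmod p$.
\end{lemma}

\begin{proof}
Euler's pentagonal number theorem states that $\eta=\sum_{\nu\ge1}\chi(\nu)q^{\nu^2/24}$. The operator $D^h$ multiplies $q^{\nu^2/24}$ by $\nu^{p-1}$. By Fermat's little theorem, only the terms with $p\mid\nu$ survive in $\eta-D^h\eta$ modulo $p$. So in the domain $\F_p[[q^{1/24}]]$ we have
\[
(1-T_h)\,\eta=\sum_{\nu\ge1}\chi(p\nu)\,q^{p^2\nu^2/24}=\chi(p)\,\eta^{p^2}=\chi(p)\,\Delta^s\,\eta,
\]
and we may cancel $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:drop}}
Put $W:=\ell^hV_\ell(T_h)-T_h$. By \eqref{eq:G} we have $\ell V_\ell(E_2)=E_2+G_\ell$, so Lemma~\ref{lem:ramanujan} gives
\[
W=\sum_{a=0}^{h}\Bigl(\ell^{\,h-a}\,V_\ell(g_a)\,(E_2+G_\ell)^a-g_aE_2^{\,a}\Bigr).
\]
Expand by the binomial theorem. The coefficient of $E_2^{\,h}$ is $V_\ell(g_h)-g_h=0$, and so
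\[
W=\sum_{a=0}^{h-1}w_aE_2^{\,a}\qquad\text{with}\quad w_a\in M_{p-1-2a}(\ell).
\]
Since $E_2\in\Mb_{p+1}(\ell)$, the term $w_aE_2^{\,a}$ lies in $\Mb_{(a+1)(p-1)}(\ell)$. As $a+1\le h$, it follows from \eqref{eq:basic} that $W\in\Mb_{h(p-1)}(\ell)$. The constants lie in this space too. Therefore Lemma~\ref{lem:euler} yields
\[
\chi(p)\bigl(\ell^hV_\ell(\Delta^s)-\Delta^s\bigr)\equiv(\ell^h-1)-W\ \in\ \Mb_{h(p-1)}(\ell).
\]
Finally, $h(p-1)=12s-(p-1)$, and $\ell^h\equiv\leg{\ell}{p}=\pm1\pmod p$ by Euler's criterion. Multiplying by $\chi(p)\leg{\ell}{p}$ proves the theorem. \qed

\begin{remark}\label{rem:baker}
The two lemmas also give a square root of Baker's congruence. The ideal $(E_4,E_6)$ of $\Z[E_2,E_4,E_6]$ is stable under $D$, and reading \eqref{eq:rec} modulo this ideal shows that $g_h=1\cdot3\cdots(p-2)$. Written in weight $12s$, Lemma~\ref{lem:euler} becomes
\[
\chi(p)\Delta^s\equiv E_{p-1}^{\,h+1}-\sum_{a=0}^hg_a\,E_{p+1}^{\,a}\,E_{p-1}^{\,h-a}\pmod p.
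\]
Thus $\Delta^s\equiv-\chi(p)\,g_h\,E_{p+1}^{\,h}\pmod{p,\,E_{p-1}}$. Wilson's theorem gives $g_h^2\equiv-\leg{-1}{p}\pmod p$, so squaring yields \eqref{eq:baker}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All that is left is to pass from the exponent $s$ to the exponent $t=2rsp^n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:C123}, only (C4) is in question. Fix a prime $\ell\ne p$, and consider the elements $u=V_\ell(\Delta^s)$ and $v=\leg{\ell}{p}\Delta^s$ of $\Mb_{12s}(\ell)$. Theorem~\ref{thm:drop} says that $u-v\in\Mb_{12s-(p-1)}(\ell)$. Hence
\[
u^{2r}-v^{2r}=(u-v)\sum_{a=0}^{2r-1}u^av^{2r-1-a}\ \in\ \Mb_{12t'-(p-1)}(\ell).
\]
Raising to the power $p^n$ in $\F_p[[q]]$, we find that
\[
L_\ell(\Delta^t)=(u^{2r}-v^{2r})^{p^n}\ \in\ \Mb_{12t-p^n(p-1)}(\ell).
\]
For $j\le p^n$, this space is contained in $\Mb_{12t-j(p-1)}(\ell)$ by \eqref{eq:basic}. So (C4) holds.

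(ii) For $j>p^n$, Proposition~\ref{prop:sharp} shows that $\Delta^t$ violates (C4) at $\ell=2$. The last assertion follows from \eqref{eq:adm}, because $b_n>p^n$ exactly when $n\ge2$, while $b_{n-2}\,p<p^n$ for all $n\ge0$.
\end{proof}

\section{Examples}\label{sec:examples}

The proof of Theorem~\ref{thm:drop} produces the form of lower weight explicitly, for all $\ell$ at once. We display it for $p=5$, and then compare the two halves of the argument for $p=11$.

\subsection{The prime $p=5$}
We have $h=2$, $s=1$, $\chi(5)=-1$ and $T_2=3E_2^2-2E_4$. Lemma~\ref{lem:euler} reads $\Delta\equiv3E_2^2-3\pmod5$. For every prime $\ell\ne5$, it follows that
\begin{align*}
\ell^2V_\ell(\Delta)-\Delta&\equiv3\bigl((E_2+G_\ell)^2-E_2^2\bigr)-3(\ell^2-1)\\
&\equiv E_6G_\ell+3E_4G_\ell^2-3(\ell^2-1)E_4^2\pmod 5.
\end{align*}
The last expression is a modular form of weight $8$ on $\Gamma_0(\ell)$.

\subsection{The prime $p=11$}
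We have $s=5$ and $\leg{2}{11}=-1$, so at $\ell=2$ the form in Theorem~\ref{thm:drop} is
\[
V_2(\Delta^5)+\Delta^5=Y^{15}x^5(x^5+1).
\]
From $E_{10}=E_4E_6=GY^2(1+256x)(1-512x)$ we get $H(x)=(1+3x)(1-6x)$ over $\F_{11}$. Its roots are $7$ and $2$, and the root of $G^2/Y=1+64x$ is $6$. These are the three supersingular values of $V_2(\Delta)/\Delta$ recorded in \cite[\S4]{Ono}. Each is a quadratic nonresidue modulo $11$, hence a root of $x^5+1$, as Theorem~\ref{thm:drop} requires. Either $\xi=7$ or $\xi=2$ can serve in the proof of Proposition~\ref{prop:sharp}.

\end{document}
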